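\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\ow}{\overline{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multilinear operators on weighted and variable Hardy spaces]
{A short proof of the weighted and variable Hardy space estimates for multilinear Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
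We give a short proof of the theorems of Cruz-Uribe, Moen and Nguyen that multilinear Calder\'on--Zygmund operators map products of weighted Hardy spaces into weighted Lebesgue and Hardy spaces. The coefficients in the classical atomic decomposition form a geometric sequence, and this allows us to replace the Grafakos--Kalton averaging lemma by a one-line pointwise inequality. We need no finite atomic decomposition, no sparse domination and no prior weighted bound for the operator. The proof also requires less smoothness of the kernel, and it carries over to variable Hardy spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the action of multilinear Calder\'on--Zygmund operators ($m$-CZOs) on weighted and variable Hardy spaces. Fix integers $m,N\ge1$. Let $K$ be a $C^N$ function on the complement of the diagonal in $(\R^n)^{m+1}$ such that
\begin{equation}\label{eq:kernel}
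|\partial^\alpha K(y_0,\ldots,y_m)|\le A\Big(\sum_{k,l=0}^m|y_k-y_l|\Big)^{-mn-|\alpha|},\qquad |\alpha|\le N.
\end{equation}
An $m$-linear operator $T$ is an $m$-CZO with kernel $K$ if it is bounded from $L^{q_1}\times\cdots\times L^{q_m}$ to $L^q$ for some $1<q_k<\infty$ with $\frac1q=\sum_k\frac1{q_k}$, and if
\[
T(f_1,\ldots,f_m)(x)=\int_{\R^{mn}}K(x,y_1,\ldots,y_m)f_1(y_1)\cdots f_m(y_m)\,d\vec y
\]
for $f_k\in L^\infty_c$ and a.e.\ $x\notin\bigcap_k\supp f_k$.

These operators go back to Coifman and Meyer~\cite{CM}, and their Lebesgue space theory is due to Grafakos and Torres~\cite{GT}. Grafakos and Kalton~\cite{GK} proved that they map products of Hardy spaces into Lebesgue spaces. Grafakos, Nakamura, Nguyen and Sawano~\cite{GNNS} obtained bounds into Hardy spaces under a cancellation condition. After a partial result of Xue and Yan~\cite{XY}, Cruz-Uribe, Moen and Nguyen~\cite{CMN} extended both theorems to all exponents and all $A_\infty$ weights.

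Our aim is to give a simpler proof of the results in~\cite{CMN}. We state them in a slightly stronger form. For $w\in A_\infty$ let $r_w=\inf\{r>1:w\in A_r\}$. Given $0<p_1,\ldots,p_m<\infty$ and $w_1,\ldots,w_m\in A_\infty$, put
\[
\frac1p=\sum_{k=1}^m\frac1{p_k},\qquad
\ow=\prod_{k=1}^m w_k^{p/p_k},\qquad
\nu=\sum_{k=1}^m n\Big(\frac{r_{w_k}}{p_k}-1\Big)_+,\qquad
s=\Big\lfloor n\Big(\frac{r_{\ow}}{p}-1\Big)\Big\rfloor_+ .
\]
An $(N,\infty)$ atom on a cube $Q$ is a function $a$ with $|a|\le\chi_Q$ and $\int x^\alpha a\,dx=0$ for $|\alpha|\le N$.

\begin{theorem}\label{thm:1}
Let $0<p_k<\infty$ and $w_k\in A_\infty$ for $1\le k\le m$. If $T$ is an $m$-CZO whose kernel satisfies \eqref{eq:kernel} with $N>\nu$, then
\[
T:H^{p_1}(w_1)\times\cdots\times H^{p_m}(w_m)\to L^p(\ow).
\]
\end{theorem}

\begin{theorem}\label{thm:2}
In the setting of Theorem~\ref{thm:1}, suppose that $N>s+1+\nu$ and that
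\begin{equation}\label{eq:cancel}
\int_{\R^n}x^\alpha\,T(a_1,\ldots,a_m)(x)\,dx=0,\qquad|\alpha|\le s,
\end{equation}
for all $(N,\infty)$ atoms $a_1,\ldots,a_m$. Then
\[
T:H^{p_1}(w_1)\times\cdots\times H^{p_m}(w_m)\to H^p(\ow).
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Let $L=\max_k\lfloor mn(r_{w_k}/p_k-1)\rfloor_+$, so that $L+1>\nu$. Theorem~1.2 of~\cite{CMN} assumes $N>s+L+mn$, which implies $N>s+1+\nu$. Theorem~1.1 of~\cite{CMN} assumes $N\ge L+(m-1)n$, which implies $N>\nu$ when $m\ge2$. When $m=1$, that theorem must be read as assuming \eqref{eq:kernel} up to order $N+1$, and it is then also contained in Theorem~\ref{thm:1}. The proof in~\cite{CMN} uses this extra derivative, and the next remark shows that for $m=1$ the statement is false without it.
\end{remark}

\begin{remark}
If $w_k=1$ and $p_k\le1$ for all $k$, then the condition $N>\nu$ in Theorem~\ref{thm:1} is sharp. Take $0\ne v\in C_c^\infty$ and $u(x)=(1+x\cdot x)^{-(mn+N)/2}$, and set $T(f_1,\ldots,f_m)=u\prod_k\int vf_k$. This is an $m$-CZO satisfying \eqref{eq:kernel}. There are atoms $a$, with any prescribed number of vanishing moments, such that $\int va\ne0$. But $u\notin L^p$ when $N\le n/p-mn=\nu$.
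\end{remark}

The same argument gives the variable exponent theorems of~\cite{CMN}. The definitions are recalled in Section~\ref{sec:var}.

\begin{theorem}\label{thm:3}
Let $q_1(\cdot),\ldots,q_m(\cdot)$ be log-H\"older continuous exponents, let $\frac1{q(\cdot)}=\sum_k\frac1{q_k(\cdot)}$, and let $0<p_k<(q_k)_-\le(q_k)_+<\infty$. Define $p$, $\nu$ and $s$ as above with every $w_k=1$, and let $T$ be an $m$-CZO satisfying \eqref{eq:kernel}. If $N>\nu$, then $T$ maps $H^{q_1(\cdot)}\times\cdots\times H^{q_m(\cdot)}$ into $L^{q(\cdot)}$. If $N>s+1+\nu$ and \eqref{eq:cancel} holds, then $T$ maps this product into $H^{q(\cdot)}$.
\end{theorem}

As in~\cite{GK,GNNS,CMN}, we expand each $f_k$ in atoms and estimate $T(a_1,\ldots,a_m)$ separately near to and far from the smallest of the supporting cubes. The far parts are handled by Taylor's formula and the Fefferman--Stein inequality. The main difficulty is to add up the near parts, which are unbounded functions supported on overlapping cubes. This is the purpose of the averaging lemma of Grafakos and Kalton~\cite[Lemma~2.1]{GK}. In~\cite{CMN} it takes three weighted averaging lemmas, together with a weighted bound for $T$ obtained by sparse domination and a finite atomic decomposition theorem.

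Later work has kept the averaging lemma. In their simplified treatment of linear operators, Cruz-Uribe, Moen and Nguyen~\cite{CMN2} derive it from Rubio de Francia extrapolation. Tan~\cite{Tan} uses a version of it, again with finite atomic decompositions, for $m$-CZOs on ball quasi-Banach function spaces. A different route to the linear $H^p(w)\to L^p(w)$ estimate is the cancellative sparse domination of Conde Alonso, Lorist and Rey~\cite{CLR}.

Our observation is that the averaging lemma is not needed. It is designed for coefficients that are controlled only in $\ell^1$ at each point. The classical atomic decomposition has coefficients $C2^i$, and so it gives control in $\ell^\eps$ for every $\eps>0$. With this extra room it is enough to write
\[
\sum_i\lambda_iu_i\le\Big(\sum_i\lambda_i^{1/2}\chi_{\supp u_i}\Big)\sup_i\lambda_i^{1/2}u_i
\]
and then integrate term by term, whatever the value of $p$. The $\ell^\eps$ property itself is well known (see, e.g.,~\cite{Saw}), but we have not seen it used in this way. For Theorems~\ref{thm:1} and~\ref{thm:2} we take from the literature only the basic properties of $A_\infty$ and $H^p(w)$, the classical atomic decomposition, the weighted Fefferman--Stein inequality, and the unweighted Lebesgue space bounds for $T$.

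Section~\ref{sec:weights} records the facts about weights and Hardy spaces that we use. Section~\ref{sec:aux} contains the summation lemma and the estimate for $T$ on atoms. Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:p1}, \ref{sec:p2} and~\ref{sec:var}, respectively.

Throughout, $|x|=\max_i|x_i|$, and distances are taken in this norm. Cubes are closed, with sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $\tau Q$ is the concentric cube of side $\tau\ell(Q)$. We write $M$ for the Hardy--Littlewood maximal operator over cubes, and $T\vec f$ for $T(f_1,\ldots,f_m)$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ does not depend on the functions, cubes or coefficients involved.

\section{Weights and weighted Hardy spaces}\label{sec:weights}

\subsection*{Weights and the maximal operator}
A weight $w$ belongs to $A_r$, $1<r<\infty$, if
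\[
[w]_{A_r}=\sup_Q\Big(\frac1{|Q|}\int_Qw\Big)\Big(\frac1{|Q|}\int_Qw^{1-r'}\Big)^{r-1}<\infty,
\]
and to $A_1$ if $Mw\le Cw$ a.e.; the least such $C$ is $[w]_{A_1}$. These classes increase with $r$, and their union is $A_\infty$. If $w_1,\ldots,w_m\in A_r$, then H\"older's inequality gives $[\ow]_{A_r}\le\prod_k[w_k]_{A_r}^{p/p_k}$. Hence $\ow\in A_\infty$. Each $w\in A_\infty$ satisfies the reverse H\"older inequality
\begin{equation}\label{eq:RH}
\Big(\frac1{|Q|}\int_Qw^t\Big)^{1/t}\lesssim\frac{w(Q)}{|Q|}
\end{equation}
for all $t>1$ close enough to $1$; see~\cite[Chapter~V]{St}.

Given a cube $Q$, define
\[
\rho_Q(x)=\frac{\ell(Q)}{\ell(Q)+\dist(x,Q)}.
\]
Then $\chi_Q\le\rho_Q\le1$, $\rho_Q^n\le M\chi_Q$, and $\rho_{\tau Q}\le\tau\rho_Q$ for $\tau\ge1$. We use the Fefferman--Stein inequality in the following standard form.

\begin{lemma}\label{lem:FS}
Let $0<p<\infty$, $w\in A_\infty$ and $\gamma>n\max(1,r_w/p)$. For all cubes $Q_j$ and numbers $c_j\ge0$,
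\[
\Big\|\sum_jc_j\rho_{Q_j}^\gamma\Big\|_{L^p(w)}\lesssim\Big\|\sum_jc_j\chi_{Q_j}\Big\|_{L^p(w)}.
\]
\end{lemma}

\begin{proof}
Andersen and John~\cite{AJ} proved that $\|(\sum_j(Mg_j)^r)^{1/r}\|_{L^q(w)}\lesssim\|(\sum_j|g_j|^r)^{1/r}\|_{L^q(w)}$ if $1<q,r<\infty$ and $w\in A_q$. Take $r=\gamma/n$, $q=rp>r_w$ and $g_j=c_j^{1/r}\chi_{Q_j}$.
\end{proof}

\subsection*{Weighted Hardy spaces}
Fix a large integer $N_0$. Let $\mathfrak F$ be the set of Schwartz functions $\varphi$ with $|\partial^\alpha\varphi(x)|\le(1+|x|)^{-N_0}$ for $|\alpha|\le N_0$, and let $\varphi_t=t^{-n}\varphi(\cdot/t)$. The grand maximal function and the quasi-norm of $H^p(w)$ are
\[
\M f=\sup_{\varphi\in\mathfrak F}\,\sup_{t>0}|\varphi_t*f|,\qquad\|f\|_{H^p(w)}=\|\M f\|_{L^p(w)}.
\]
All sufficiently large $N_0$ give equivalent quasi-norms~\cite{ST}. We take $N_0\ge n+s+1$; in particular, $\M f\lesssim Mf$.

Let $\D=H^1\cap L^\infty$. This space contains all finite linear combinations of atoms, so $\D\cap H^p(w)$ is dense in $H^p(w)$ by~\cite[Chapter~VIII]{ST}. It therefore suffices to prove our estimates for functions in $\D$.

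The next result is the classical unweighted atomic decomposition, in the form given by its usual proof; see~\cite[Chapter~III, \S2.3]{St}. The cubes $W_{i,l}$ are the Whitney cubes of $\Omega_i$.

\begin{proposition}\label{prop:atoms}
Let $f\in\D$ and $\Omega_i=\{\M f>2^i\}$, $i\in\mathbb Z$. There are cubes $W_{i,l}\subset\Omega_i$, with disjoint interiors for each fixed $i$, and $(N,\infty)$ atoms $a_{i,l}$ on $\tau W_{i,l}$, such that $f=\sum_i\sum_lC2^ia_{i,l}$ in the sense of distributions. The constants $C$ and $\tau\ge1$ do not depend on $f$.
\end{proposition}

We relabel this series as $f=\sum_{j\ge1}\lambda_ja_j$, where $a_j$ is an atom on $Q_j=\tau W_j$.

\begin{lemma}\label{lem:eps}
Let $0<p<\infty$, $w\in A_\infty$ and $\gamma>n\max(1,r_w/p)$. For every $0<\eps\le1$,
\[
\Big\|\Big(\sum_j\lambda_j^\eps\rho_{Q_j}^\gamma\Big)^{1/\eps}\Big\|_{L^p(w)}\lesssim\|\M f\|_{L^p(w)}.
\]
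Moreover, $\sum_j\lambda_ja_j$ converges to $f$ in $L^q$ for $1<q<\infty$.
\end{lemma}

\begin{proof}
Summing a geometric series, we have a.e.
\[
\sum_j\lambda_j^\eps\chi_{W_j}\lesssim\sum_i2^{i\eps}\chi_{\Omega_i}\lesssim(\M f)^\eps.
\]
Since $\rho_{Q_j}\le\tau\rho_{W_j}$, the inequality follows from Lemma~\ref{lem:FS} with exponent $p/\eps$. The case $w=1$, $\eps=1$, $p=q$ shows that $\sum_j\lambda_j|a_j|\in L^q$, because $\M f\lesssim Mf\in L^q$. Dominated convergence gives the last assertion.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection*{Sums of functions supported on cubes}
The following lemma takes the place of the averaging lemmas in~\cite{GK,CMN,CMN2}.

\begin{lemma}\label{lem:sum}
Let $0<p<\infty$, $v\in A_\infty$ and $\eps=\min(p,\frac12)$. Let $u_i\ge0$ be functions supported on cubes $R_i$ such that $\|u_i\|_{L^q}\le C_q|R_i|^{1/q}$ for all $i$ and all $1<q<\infty$. Then for any $\lambda_i\ge0$,
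\[
\Big\|\sum_i\lambda_iu_i\Big\|_{L^p(v)}\lesssim\|G\|_{L^p(v)},\qquad\text{where}\quad G=\Big(\sum_i\lambda_i^\eps\chi_{R_i}\Big)^{1/\eps}.
\]
\end{lemma}

\begin{proof}
As $\ell^\theta$ norms decrease with $\theta$, we have $\sum_i\lambda_i^\theta\chi_{R_i}\le G^\theta$ for both $\theta=\frac12$ and $\theta=p$. The first of these bounds and the inequality $ab\le a^2+b^2$ give
\begin{equation}\label{eq:key}
\Big(\sum_i\lambda_iu_i\Big)^p\le\Big(G^{1/2}\sup_i\lambda_i^{1/2}u_i\Big)^p\le G^p+\sum_i\lambda_i^pu_i^{2p}.
\end{equation}
Choose $t>1$ so close to $1$ that $2pt'>1$ and \eqref{eq:RH} holds for $v$. By H\"older's inequality,
\[
\int u_i^{2p}v\le\Big(\int u_i^{2pt'}\Big)^{1/t'}\Big(\int_{R_i}v^t\Big)^{1/t}\lesssim v(R_i).
\]
Hence the last sum in \eqref{eq:key} has integral against $v$ at most $C\int\sum_i\lambda_i^p\chi_{R_i}\,v\le C\int G^pv$.
\end{proof}

\subsection*{Estimates for $m$-CZOs}
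By Grafakos and Torres~\cite{GT} (see Theorem~3 there), an $m$-CZO is bounded from $L^{q_1}\times\cdots\times L^{q_m}$ to $L^q$ whenever $1<q_k\le\infty$ and $\frac1q=\sum_k\frac1{q_k}>0$. Here $L^\infty$ is to be read as $L^\infty_c$.

Let $\vec a=(a_1,\ldots,a_m)$, where $a_k$ is an $(N,\infty)$ atom on $Q_k$. Let $Q$ be one of the cubes $Q_k$ of least side length, and define
\[
I=\bigcap_{k=1}^m3Q_k,\qquad
R=\begin{cases}5Q&\text{if }I\ne\emptyset,\\ \emptyset&\text{if }I=\emptyset.\end{cases}
\]
Then $I\subset R$. A point of $R$ is within distance $4\ell(Q)$ of any point of $I$, and so within distance $5\ell(Q_k)$ of $Q_k$. Thus
\begin{equation}\label{eq:close}
\rho_{Q_k}\ge\tfrac16\quad\text{on }R,\qquad1\le k\le m.
\end{equation}
If we put the atom on $Q$ in $L^q$ and the other atoms in $L^\infty$, we get
\begin{equation}\label{eq:Lq}
\|T\vec a\|_{L^q}\lesssim|Q|^{1/q},\qquad1<q<\infty.
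\end{equation}

Outside $I$ we use the Taylor expansion argument of~\cite{GK,GNNS,CMN}. We keep track of the sizes of all the cubes, much as in the fractional case treated in~\cite{CMN3}.

\begin{lemma}\label{lem:far}
Let $\sigma\ge0$ and $\gamma_k\ge n$ satisfy $\sigma+\sum_k(\gamma_k-n)=N$. Put $\mu=\prod_k\inf_Q\rho_{Q_k}^{\gamma_k}$ and $\gamma_0=\min_k\gamma_k$. Then for a.e.\ $x\notin I$,
\begin{align}
|T\vec a(x)|&\lesssim\prod_{k=1}^m\rho_{Q_k}(x)^{\gamma_k},\label{eq:far1}\\
|T\vec a(x)|&\lesssim\mu\,\rho_Q(x)^{\sigma+\gamma_0}.\label{eq:far2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $Q=Q_1$. Write
\[
\ell_k=\ell(Q_k),\qquad d=\max_k\dist(x,Q_k),\qquad t_k=\min(1,\ell_k/d).
\]
Since $x\notin I$, we have $d>\ell_1$, and so $t_1=\ell_1/d\le t_k$ for all $k$.

In the integral for $T\vec a(x)$, the vanishing moments of $a_1$ let us subtract from $K$ its Taylor polynomial of degree $N-1$ in $y_1$ about the center of $Q_1$. On $Q_1\times\cdots\times Q_m$ we have $\sum_k|x-y_k|\ge d$. By \eqref{eq:kernel}, the remainder is therefore at most a constant times
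\[
\ell_1^N\Big(d+\sum_{k=2}^m|x-y_k|\Big)^{-mn-N}\le\ell_1^Nd^{-n-N/m}\prod_{k=2}^m(d+|x-y_k|)^{-n-N/m}.
\]
Since $\int_{Q_k}(d+|x-y|)^{-n-N/m}\,dy\lesssim d^{-N/m}t_k^n$, integration gives
\[
|T\vec a(x)|\lesssim t_1^N\prod_{k=1}^mt_k^n\le t_1^\sigma\prod_{k=1}^mt_k^{\gamma_k}.
\]
If $z=x$ or $z\in Q$, then $\dist(z,Q_k)\le3d$, and so $t_k\le4\rho_{Q_k}(z)$. Taking $z=x$ in every factor gives \eqref{eq:far1}. Taking $z=x$ for $k=1$ and $z\in Q$ for $k\ge2$ gives \eqref{eq:far2}, because $\inf_Q\rho_{Q_1}=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

We begin with a reduction that will serve for both theorems. Let $\sigma=0$ in the case of Theorem~\ref{thm:1} and $\sigma=s+1$ in the case of Theorem~\ref{thm:2}. Since $N>\sigma+\nu$, we can choose
\[
\gamma_k>n\max(1,r_{w_k}/p_k)\qquad\text{with}\qquad\sigma+\sum_k(\gamma_k-n)=N.
\]
Fix $f_k\in\D\cap H^{p_k}(w_k)$. Let $f_k=\sum_j\lambda_{k,j}a_{k,j}$ be the decomposition of Proposition~\ref{prop:atoms}, with cubes $Q_{k,j}$, and set
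\[
H_\eps=\prod_{k=1}^m\Big(\sum_j\lambda_{k,j}^\eps\rho_{Q_{k,j}}^{\gamma_k}\Big)^{1/\eps},\qquad0<\eps\le1.
\]
By H\"older's inequality and Lemma~\ref{lem:eps},
\begin{equation}\label{eq:H}
\|H_\eps\|_{L^p(\ow)}\lesssim\prod_{k=1}^m\|f_k\|_{H^{p_k}(w_k)}.
\end{equation}

For $\bj=(j_1,\ldots,j_m)$ let $\lambda_\bj=\prod_k\lambda_{k,j_k}$ and $\vec a_\bj=(a_{1,j_1},\ldots,a_{m,j_m})$. Let $Q_\bj$, $R_\bj$ and $\mu_\bj$ be the objects attached to $\vec a_\bj$ in Section~\ref{sec:aux}. The atomic series converge in $L^{2m}$, and $T$ is bounded from $L^{2m}\times\cdots\times L^{2m}$ to $L^2$. Hence the sums of $\lambda_\bj T\vec a_\bj$ over $\bj\in\{1,\ldots,J\}^m$ converge to $T\vec f$ in $L^2$ as $J\to\infty$. It follows that
\begin{equation}\label{eq:expand}
|T\vec f|\le\sum_\bj\lambda_\bj|T\vec a_\bj|\quad\text{a.e.},\qquad
\M(T\vec f)\le\sum_\bj\lambda_\bj\M(T\vec a_\bj).
\end{equation}

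The near parts of both sums are controlled by
\[
U=\sum_\bj\lambda_\bj M(T\vec a_\bj)\chi_{R_\bj}.
\]
By \eqref{eq:Lq} and the $L^q$ boundedness of $M$, the functions $M(T\vec a_\bj)\chi_{R_\bj}$ with $R_\bj\ne\emptyset$ satisfy the hypothesis of Lemma~\ref{lem:sum}. By \eqref{eq:close}, $\chi_{R_\bj}\lesssim\prod_k\rho_{Q_{k,j_k}}^{\gamma_k}$. Therefore, with $\eps=\min(p,\frac12)$,
\begin{equation}\label{eq:U}
\|U\|_{L^p(\ow)}\lesssim\Big\|\Big(\sum_\bj\lambda_\bj^\eps\chi_{R_\bj}\Big)^{1/\eps}\Big\|_{L^p(\ow)}\lesssim\|H_\eps\|_{L^p(\ow)}.
\end{equation}

To finish the proof of Theorem~\ref{thm:1}, apply \eqref{eq:far1} off $R_\bj$ in each term of the first sum in \eqref{eq:expand}. This gives
\[
|T\vec f|\lesssim U+H_1\quad\text{a.e.},
\]
and the theorem follows from \eqref{eq:U} and \eqref{eq:H}.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

We keep the notation of the previous section, now with $\sigma=s+1$. It remains only to bound $\M(T\vec a)$ off $R$. The next lemma is the usual maximal function estimate for a molecule; it corresponds to~\cite[Lemma~5.1]{CMN}, which comes from~\cite{GNNS}.

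\begin{lemma}\label{lem:mol}
Under the hypotheses of Theorem~\ref{thm:2}, for every tuple $\vec a$ of $(N,\infty)$ atoms,
\[
\M(T\vec a)(x)\lesssim\mu\,\rho_Q(x)^{n+s+1},\qquad x\notin R.
\]
\end{lemma}

\begin{proof}
Let $u=T\vec a$ and $\ell=\ell(Q)$, and let $c$ be the center of $Q$. We first note that
\begin{equation}\label{eq:moment}
\int|y-c|^{s+1}|u(y)|\,dy\lesssim\mu\,\ell^{n+s+1}.
\end{equation}
For the integral over the complement of $I$ this follows from \eqref{eq:far2}, since $|y-c|\le\ell/\rho_Q(y)$ and $\gamma_0>n$. If $I\ne\emptyset$, then $\mu\gtrsim1$ by \eqref{eq:close}, and the integral over $I\subset3Q$ is bounded using \eqref{eq:Lq}.

Fix $x\notin R$, $\varphi\in\mathfrak F$ and $t>0$. Put $r=\ell+\dist(x,Q)=\ell/\rho_Q(x)$ and $B=\{y:|y-x|\le r/4\}$. On $B$ we have $\ell+\dist(y,Q)\ge\frac34r$, and so $\rho_Q\le\frac43\rho_Q(x)$. Moreover, $B$ does not meet $I$: if $I\ne\emptyset$, then $x\notin5Q$, so $r>3\ell$ and $B$ misses $3Q$. Thus \eqref{eq:far2} yields
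\begin{equation}\label{eq:onB}
\|u\|_{L^\infty(B)}\lesssim\mu\,\rho_Q(x)^{n+s+1}.
\end{equation}

Let $\eta$ be a smooth function supported in $B$, equal to $1$ where $|y-x|\le r/8$, and satisfying $|\partial^\alpha\eta|\lesssim r^{-|\alpha|}$. Define $\psi(y)=(1-\eta(y))\varphi_t(x-y)$. Since $N_0\ge n+s+1$, we have $|\partial^\alpha\varphi_t(z)|\le|z|^{-n-|\alpha|}$ for $|\alpha|\le s+1$. Hence the derivatives of $\psi$ of order $s+1$ are bounded by $Cr^{-n-s-1}$, uniformly in $t$ and $\varphi$. Let $P$ be the Taylor polynomial of $\psi$ of degree $s$ at $c$. By \eqref{eq:cancel}, $\int Pu=0$, and therefore
\begin{align*}
|\varphi_t*u(x)|&\le\int|\eta(y)\varphi_t(x-y)u(y)|\,dy+\int|\psi-P|\,|u|\,dy\\
&\lesssim\|u\|_{L^\infty(B)}+r^{-n-s-1}\int|y-c|^{s+1}|u(y)|\,dy.
\end{align*}
The lemma now follows from \eqref{eq:onB} and \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
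In the second sum in \eqref{eq:expand}, use $\M\lesssim M$ on $R_\bj$ and Lemma~\ref{lem:mol} off $R_\bj$. We get
\[
\M(T\vec f)\lesssim U+\sum_\bj\lambda_\bj\mu_\bj\,\rho_{Q_\bj}^{n+s+1}.
\]
The definition of $s$ gives $n+s+1>n\max(1,r_{\ow}/p)$, and the definition of $\mu_\bj$ gives $\mu_\bj\chi_{Q_\bj}\le\prod_k\rho_{Q_{k,j_k}}^{\gamma_k}$. So by Lemma~\ref{lem:FS},
\[
\Big\|\sum_\bj\lambda_\bj\mu_\bj\,\rho_{Q_\bj}^{n+s+1}\Big\|_{L^p(\ow)}
\lesssim\Big\|\sum_\bj\lambda_\bj\mu_\bj\chi_{Q_\bj}\Big\|_{L^p(\ow)}\le\|H_1\|_{L^p(\ow)}.
\]
Together with \eqref{eq:U} and \eqref{eq:H}, this proves the theorem.
\end{proof}

\section{Variable Hardy spaces: proof of Theorem \ref{thm:3}}\label{sec:var}

For a measurable function $q(\cdot):\R^n\to(0,\infty)$, let $q_-$ and $q_+$ be its essential infimum and supremum, and define
\[
\|f\|_{L^{q(\cdot)}}=\inf\Big\{\lambda>0:\int\big(|f(x)|/\lambda\big)^{q(x)}\,dx\le1\Big\},\qquad
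\|f\|_{H^{q(\cdot)}}=\|\M f\|_{L^{q(\cdot)}}.
\]
The exponent is log-H\"older continuous if $|q(x)-q(y)|\le C/\log(1/|x-y|)$ for $0<|x-y|<\frac12$, and $|q(x)-q_\infty|\le C/\log(e+|x|)$ for some constant $q_\infty$. If in addition $0<q_-\le q_+<\infty$, then finite linear combinations of atoms are dense in $H^{q(\cdot)}$~\cite{CW,NS}. Hence so is $\D\cap H^{q(\cdot)}$.

We use two facts about these spaces; see~\cite{CF}. The first is H\"older's inequality,
\[
\Big\|\prod_kF_k\Big\|_{L^{q(\cdot)}}\lesssim\prod_k\|F_k\|_{L^{q_k(\cdot)}},\qquad\frac1{q(\cdot)}=\sum_k\frac1{q_k(\cdot)}.
\]
The second is the linear extrapolation theorem of Cruz-Uribe, Fiorenza, Martell and P\'erez~\cite{CFMP}.

\begin{proposition}\label{prop:extrap}
Let $0<p_0<\infty$. Suppose that a family of pairs $(F,G)$ of non-negative measurable functions satisfies $\|F\|_{L^{p_0}(w)}\le C\|G\|_{L^{p_0}(w)}$ for all $w\in A_1$, with $C$ depending on $w$ only through $[w]_{A_1}$. If $q(\cdot)$ is log-H\"older continuous and $p_0<q_-\le q_+<\infty$, then $\|F\|_{L^{q(\cdot)}}\lesssim\|G\|_{L^{q(\cdot)}}$ for every pair in the family.
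\end{proposition}

(The usual proviso that the left-hand side be finite is removed by applying the theorem to $\min(F,J)\chi_{\{|x|\le J\}}$ and letting $J\to\infty$.)

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $f_k\in\D\cap H^{q_k(\cdot)}$, and choose $\sigma$ and $\gamma_k$ as in Section~\ref{sec:p1} with $r_{w_k}=1$. Neither the atomic decompositions nor the pointwise estimates in Sections~\ref{sec:p1} and~\ref{sec:p2} involve the weights. Norms entered only through H\"older's inequality and Lemmas~\ref{lem:FS}, \ref{lem:eps} and~\ref{lem:sum}.

For a weight in $A_1$ we have $r_w=1$, and the constants in these three lemmas depend on the weight only through its $A_1$ constant. By Proposition~\ref{prop:extrap} with $p_0=p_k$, Lemma~\ref{lem:eps} holds in $L^{q_k(\cdot)}$ with $\gamma=\gamma_k$. The exponent $q(\cdot)$ is log-H\"older continuous and $p<q_-\le q_+<\infty$. So by Proposition~\ref{prop:extrap} with $p_0=p$, Lemma~\ref{lem:sum} holds in $L^{q(\cdot)}$ with $\eps=\min(p,\frac12)$, and so does Lemma~\ref{lem:FS} with $\gamma=n+s+1$. The proofs of Theorems~\ref{thm:1} and~\ref{thm:2} now apply word for word, with $L^{q(\cdot)}$ in place of $L^p(\ow)$ and $H^{q_k(\cdot)}$ in place of $H^{p_k}(w_k)$.
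\end{proof}

\end{document}
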